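\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathsf H}
\newcommand{\bH}{\mathbf H}

\begin{document}
\title{Low-Density Lattice Codes Achieve Capacity:\\ Two-Tap Towers, Latin Squares, and the Optimal Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A low-density lattice code (LDLC) is a lattice with a sparse square parity-check matrix. Simulations have placed LDLCs within a fraction of a decibel of the Poltyrev limit since 2008, but no family with bounded degree and bounded entries was known to come arbitrarily close to it. We prove that such families exist, and we determine the best possible gap asymptotically. The construction takes from rateless lattices the idea of a tower in which every lattice is the projection of the next: each coordinate is a real multiple of the previous one, modulo~$1$. For every $\epsilon>0$ this gives LDLCs of degree two, with entries of size $O(\sqrt{\ln(1/\epsilon)})$, whose block error probability vanishes at gap $\epsilon$ under polynomial-time decoding. Conversely, every lattice whose normalized checks have mean squared norm $\rho^2$, sparse or not, has a gap of at least $e^{-2\pi\rho^2/e}$ nats. The degree-two family meets this bound up to a factor $1+o(1)$ as $\rho\to\infty$. Using Shmerkin's theorem on self-similar measures, we obtain the same gap, with vanishing symbol error rate, for Latin-square LDLCs of degree four that depend on a single real parameter.
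\end{abstract}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{P}{oltyrev} proved that lattices of unit volume can withstand white Gaussian noise of any variance below $1/(2\pi e)$, and of no larger variance~\cite{Poltyrev}. The limit is attained by random Construction-A lattices~\cite{Loeliger}, by low-density Construction-A (LDA) lattices~\cite{LDA} and by polar lattices~\cite{Polar}. Sommer, Feder and Shalvi proposed a design that works directly in Euclidean space~\cite{SFS}. Their \emph{low-density lattice code} (LDLC) is the set $\{\mathbf x:\bH\mathbf x\in\Z^n\}$ for a sparse nonsingular $n\times n$ real matrix $\bH$. In their main subclass, the \emph{Latin-square} LDLCs, all rows and columns carry the same nonzero values up to order and sign. Simulations reach about $0.5$--$0.6$~dB from the limit~\cite{SFS}, spatial coupling lowers the estimated threshold to about $0.2$~dB~\cite{Coupled}, and the design has recently been extended to quantum codes~\cite{QLDLC}. To our knowledge, it has remained open whether LDLCs can approach the limit arbitrarily closely.

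The question is meaningful only if the entries are controlled as well as the degree. The lattices $\{\mathbf x\in\Z^n:x_i\equiv a_ix_{i-1}\bmod p\}$ have bidiagonal check matrices and are good when $p\to\infty$ for each $n$~\cite{Loeliger}, but their normalized entries are then unbounded. A direct sum of copies of one good lattice has bounded degree and entries, but its error rate does not vanish. An LDA lattice is specified by more than $n$ checks, and its modulus grows with $n$.

Our starting point is the \emph{rateless lattice} of Sharifi, Khodaiemehr, Bagheri and Feng~\cite{Rateless}. There, a lattice is grown one dimension at a time, and each new coordinate is a linear functional of earlier ones modulo~$q$. Every lattice of the resulting tower is the projection of the next, so every prefix can be analyzed as a code. Growing a lattice in this way adds one check per coordinate and keeps the check matrix square. The obstacle, identified in~\cite{Rateless}, is that those lattices contain $q\Z^n$, so their block error probability tends to one. We remove it by letting each new coordinate feed the next one through a real coefficient.

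\subsection{Contributions}
We measure the distance from the Poltyrev limit, for unit volume, by the \emph{gap}
\[
G(\sigma)=-\tfrac12\ln(2\pi e\sigma^2)\quad\text{nats},
\]
where one nat is $20/\ln10\approx8.686$~dB. The results are as follows.

\begin{enumerate}
\item \emph{Coding theorem.} Towers defined by $x_i\equiv\beta_ix_{i-1}\pmod1$, with random coefficients close to a constant $\beta\ge2$, give LDLCs of degree two. Their block error probability vanishes under polynomial-time decoding at every gap above an explicit threshold $g(\beta)$ (Theorem~\ref{thm:block}).
\item \emph{Converse.} If the checks have mean squared norm $\rho^2$, a vanishing symbol error rate requires $G\ge e^{-2\pi\rho^2/e}$, whatever the degree (Theorem~\ref{thm:converse}).
\item \emph{Capacity results.} With $\rho^2=1+\beta^2$, we have $g(\beta)=(1+o(1))e^{-2\pi\rho^2/e}$. Degree two is therefore asymptotically optimal among all check matrices of the same norm (Theorem~\ref{thm:gap}), and LDLCs achieve the Poltyrev capacity (Corollary~\ref{cor:cap}). Already $\beta=3$ gives a gap below $10^{-6}$~dB.
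\item \emph{Latin-square realization.} For all $\beta\ge2$ outside a set of Hausdorff dimension zero, a Latin-square LDLC of degree four with values $(\beta,\beta,1,1)/\sqrt2$ has vanishing symbol error rate at every gap above $g(\beta)$. Rational parameters give explicit codes with arbitrarily small symbol error rate (Theorem~\ref{thm:latin}).
\end{enumerate}

Several ingredients have precedents. Chen and Wornell used expanding maps as analog codes~\cite{ChenWornell}. Signal codes~\cite{Signal} are Toeplitz lattices built from minimum-phase filters, whereas our filter is unstable. Windowed decoding and union bounds over the first point of divergence are classical for tree codes~\cite{Forney,SahaiMitter}. The converse adapts Gallager's syndrome-entropy argument for binary codes~\cite{Gallager,SasonUrbanke}. The Latin-square result rests on a theorem of Shmerkin~\cite{Shmerkin}, which builds on work of Hochman~\cite{Hochman}. Applying it blockwise to dependent digits is in the spirit of Jordan and Rapaport~\cite{JR}.

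Section~\ref{sec:towers} defines the towers, Section~\ref{sec:coding} proves the coding theorem and the converse, and Section~\ref{sec:capacity} compares them. Section~\ref{sec:latin} treats Latin squares, Section~\ref{sec:num} evaluates the bounds, and Section~\ref{sec:concl} lists open problems.

Logarithms are natural. We write $\Ent$ for discrete entropy, $h$ for differential entropy and $h_{\mathrm b}$ for the binary entropy function. The norms $\|\bH\|$ and $\|\bH\|_{\mathrm F}$ are the operator and Frobenius norms, and $\pi_n$ is the projection onto the first $n$ coordinates. We use the standard bound
\begin{equation}\label{eq:maxent}
\Ent(X)\le\tfrac12\ln\!\big(2\pi e(\E X^2+\tfrac1{12})\big)\qquad\text{for integer-valued }X.
\end{equation}

\section{Two-Tap Lattice Towers}\label{sec:towers}

\subsection{Channel Model and Error Criteria}
For a nonsingular $\bH\in\R^{n\times n}$ let $\Lambda(\bH)=\{\mathbf x:\bH\mathbf x\in\Z^n\}$, a lattice of volume $1/|\det\bH|$. The \emph{degree} of $\bH$ is the largest number of nonzero entries in a row or column. The symbols $\mathbf b\in\Z^n$ are sent as $\mathbf x=\bH^{-1}\mathbf b$ and received as $\mathbf y=\mathbf x+\mathbf Z$, with $\mathbf Z\sim\mathcal N(\mathbf0,\sigma^2\mathbf I)$. Put
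\[
\mathbf T=\bH\mathbf Z,\qquad \mathbf K=\lfloor\mathbf T\rfloor,\qquad \mathbf S=\mathbf T-\mathbf K\in[0,1)^n .
\]
We call $\mathbf K$ the \emph{digits} and $\mathbf S$ the \emph{syndrome}. The receiver knows $\mathbf S=\bH\mathbf y\bmod1$, and $\mathbf b=\lfloor\bH\mathbf y\rfloor-\mathbf K$.

A \emph{decoder} is a possibly randomized estimate $\hat{\mathbf K}$ of $\mathbf K$ from $\mathbf S$. Equivalently, it is a rule that commutes with lattice translations, such as closest-point decoding. Its block error probability is $\Pr\{\hat{\mathbf K}\ne\mathbf K\}$. Its \emph{symbol error rate} (SER), the criterion used in~\cite{SFS}, is $\frac1n\sum_i\Pr\{\hat K_i\neq K_i\}$. Since $\mathbf T$ corresponds to $(\mathbf K,\mathbf S)$ by a piecewise translation,
\begin{equation}\label{eq:chain}
\Ent(\mathbf K|\mathbf S)=h(\mathbf T)-h(\mathbf S).
\end{equation}
A sequence $(\bH_n)$ is \emph{normalized} if $|\det\bH_n|^{1/n}\to1$. It has \emph{check norm at most $\rho$} if $\limsup\|\bH_n\|_{\mathrm F}^2/n\le\rho^2$.

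\subsection{The Two-Tap Family}
\begin{definition}[Two-tap tower]\label{def:tower}
Given reals $\beta_2,\beta_3,\dots$, let
\[
\Lambda_n=\{\mathbf x\in\R^n:\ x_1\in\Z,\ \ x_i-\beta_ix_{i-1}\in\Z\ \text{ for }2\le i\le n\},
\]
and let $\bH_n^0$ be the bidiagonal matrix of these checks. For $L<n$ and $a\in(0,1]$, the \emph{terminated matrix} $\bH_n^{L,a}$ is $\bH_n^0$ with its last $L$ columns multiplied by $a$.
\end{definition}

\begin{theorem}[Structure]\label{thm:structure}
For every $n$:
\begin{enumerate}[label=(\alph*)]
\item $\Lambda_n$ has volume $1$, is encoded by $x_1=b_1$ and $x_i=b_i+\beta_ix_{i-1}$, and equals $\pi_n(\Lambda_{n'})$ for all $n'\ge n$.
\item A coset of $\Lambda_n$ has at most $e^{\pi(r+\sqrt n/2)^2}$ points of norm at most $r$. They can be listed with $O(n)$ times that many operations.
\item $\bH_n^{L,a}$ has degree at most two and determinant $a^L$. Its lattice is $\Lambda_n$ with the last $L$ coordinates divided by $a$.
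\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Parts (a) and (c) hold because $\bH_n^0$ is lower triangular with unit diagonal and is the leading block of $\bH^0_{n'}$. For (b), two distinct points of a coset differ by a nonzero integer in the first coordinate where they differ. The open unit cubes centered at the points are therefore disjoint. They lie in a ball of radius $R=r+\sqrt n/2$, whose volume is at most $e^{\pi R^2}$ because $\int e^{-\pi\|\mathbf x\|^2}d\mathbf x=1$. By (a), the same bound applies to the prefixes of each length, so a depth-first search over prefixes lists the points.
\end{IEEEproof}

\begin{example}[Why the coefficients must be real]\label{ex:rational}
If every $\beta_i$ equals $5/2$, then $(2,0,0,\dots)$ and its shifts are lattice vectors, and the block error probability tends to one. This is the floor that $q\Z^n$ causes in~\cite{Rateless}. If instead $\beta_i=\beta$ is transcendental, a lattice vector has no zero coordinate after its first nonzero one, since each such coordinate is a nonzero integer polynomial in $\beta$. Our towers thus keep the projection property of rateless lattices and give up their integrality.
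\end{example}

\section{Coding Theorems for Two-Tap Towers}\label{sec:coding}

\subsection{The Syndrome Process}
Fix $\beta\ge2$, and let $Z_0,Z_1,\dots$ be i.i.d.\ $\mathcal N(0,\sigma^2)$. In this subsection and in Section~\ref{sec:div}, let $T_i=Z_i-\beta Z_{i-1}$, $K_i=\lfloor T_i\rfloor$ and $S_i=T_i-K_i$ for $i\ge1$. The process $(S_i)$ is stationary. Its divergence rate from the uniform process is
\begin{equation}\label{eq:D}
D(\beta,\sigma)=-\lim_{m\to\infty}\tfrac1mh(S_1^m)=-\lim_{i\to\infty}h(S_i|S_1^{i-1})\ \ge0 .
\end{equation}

\begin{definition}[Threshold]\label{def:adm}
A noise level $\sigma$ is \emph{admissible} for $\beta$ if $G(\sigma)>D(\beta,\sigma)$. The \emph{threshold} $g(\beta)$ is the infimum of $G(\sigma)$ over admissible $\sigma$.
\end{definition}

The next lemma explains the definition. At an admissible noise level, the number of plausible digit strings grows more slowly than the recursion expands.

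\begin{lemma}[Typical check values]\label{lem:typical}
Let $\sigma$ be admissible for $\beta$. There are constants $\kappa,c>0$, $\beta_-\in[\frac32,\beta)$ and $w_0$, and Borel sets $\mathcal A_w\subseteq[-w,w]^w$ for $w\ge w_0$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every coset of $\Z^w$ contains at most $(\beta_-e^{-\kappa})^w$ points of $\mathcal A_w$.
\item For all $\gamma_1,\dots,\gamma_w\in[\beta_-,\beta]$, the vector $(Z_i-\gamma_iZ_{i-1})_{i=1}^w$ lies outside $\mathcal A_w$ with probability at most $e^{-cw}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Put $6\kappa=G(\sigma)-D(\beta,\sigma)$. The covariance matrix of $T_1^m$ is tridiagonal with determinant $\sigma^{2m}(\beta^{2m+2}-1)/(\beta^2-1)$. Hence $h(T_1^m)=m(\ln\beta-G(\sigma))+O(1)$. By \eqref{eq:chain} and \eqref{eq:D} we can fix $m$ with $\Ent(K_1^m|S_1^m)\le m(\ln\beta-5\kappa)$.

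Let $f$ be the density of $T_1^m$ and define
\[
\ell(\mathbf t)=\ln\sum_{\mathbf k\in\Z^m}f(\mathbf t+\mathbf k)-\ln f(\mathbf t).
\]
Then $\E\,\ell(T_1^m)=\Ent(K_1^m|S_1^m)$, and $\sum_{\mathbf k}e^{-\ell(\mathbf t+\mathbf k)}=1$ for every $\mathbf t$. The periodization of $f$ is continuous and bounded, so $\ell$ is continuous and $0\le\ell(\mathbf t)\le C(1+\|\mathbf t\|^2)$. By dominated convergence we can choose $\beta_-\ge\max\{\frac32,\beta e^{-\kappa}\}$ so close to $\beta$ that
\begin{equation}\label{eq:mean}
\E\,\ell\big((Z_i-\gamma_iZ_{i-1})_{i=1}^m\big)\le m(\ln\beta-4\kappa)\qquad\text{for all }\gamma_i\in[\beta_-,\beta].
\end{equation}
Cut $\mathbf t\in\R^w$ into $N=\lfloor w/m\rfloor$ blocks $\mathbf t^{(j)}$ of length $m$ and a remainder, and set
\[
\mathcal A_w=\Big\{\mathbf t\in[-w,w]^w:\ \sum_{j=1}^N\ell(\mathbf t^{(j)})\le Nm(\ln\beta-3\kappa)\Big\}.
\]

(a) Within a coset, the weights $\prod_je^{-\ell(\mathbf t^{(j)})}$ sum to one over the choices of the full blocks, and the remainder has at most $(2w+1)^m$ choices. The coset therefore contains at most $e^{Nm(\ln\beta-3\kappa)}(2w+1)^m$ points of $\mathcal A_w$. For large $w$ this is at most $(\beta e^{-2\kappa})^w\le(\beta_-e^{-\kappa})^w$.

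(b) The values of $\ell$ on the odd blocks are independent, and so are those on the even blocks. They are uniformly subexponential, with means bounded by \eqref{eq:mean}. Bernstein's inequality, applied to the two families, bounds the probability that the sum exceeds its threshold by $e^{-\Omega(w)}$. The cube constraint fails with probability $e^{-\Omega(w^2)}$.
\end{IEEEproof}

\subsection{Random Coefficients, Windowed Decoding and Achievability}
\begin{theorem}[Degree two with vanishing block error]\label{thm:block}
Let $\beta\ge2$ and $G(\sigma)>g(\beta)$. There are $\beta_-<\beta$ and $A>0$ such that the following holds. Draw $\beta_2,\beta_3,\dots$ independently and uniformly from $[\beta_-,\beta]$, and let $\bH_n=\bH_n^{L,a}$ with $L=\lceil A\ln n\rceil+1$ and $a=1/\ln n$.
\begin{enumerate}[label=(\alph*)]
\item The sequence $(\bH_n)_{n\ge n_0}$ is normalized. It has degree two, entries of modulus at most $\beta$, and check norm at most $\sqrt{1+\beta^2}$.
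\item Almost surely, for all large $n$, the block error probability at noise level $\sigma$ is at most $1/n$. The decoder uses $n^{O(1)}$ arithmetic operations and evaluations of the exponential function.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Part (a) follows from Theorem~\ref{thm:structure}(c), since $a^{L/n}\to1$.

For (b), there is an admissible noise level above $\sigma$, and the receiver can add noise. We may therefore assume that $\sigma$ is admissible and take the constants of Lemma~\ref{lem:typical}. Put $w=L-1$. After multiplying its last $L$ outputs by $a$, the receiver observes a point $\mathbf x\in\Lambda_n$ with noise level $\sigma$ on the first $n-L$ coordinates and $a\sigma$ on the others. It decodes $x_1,x_2,\dots$ in order. By the union bound it suffices to analyze each step when all earlier decisions are correct.

\emph{The last $L$ steps.} Given $x_{j-1}$, the coordinate $x_j$ lies in a known coset of $\Z$. Rounding fails with probability at most $\Pr\{|aZ_j|\ge\frac12\}=e^{-\Omega(\ln^2n)}$.

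\emph{A step $j\le n-L$.} The receiver uses the coordinates $j,\dots,j+w+1$, adding noise where needed so that all have level $\sigma$. It subtracts the contribution of $x_{j-1}$. Renumber the window as $1,\dots,w+2$. The receiver then knows the coset $\mathbf Z+\Lambda_{w+2}$ of a tower with coefficients $\beta_2,\dots,\beta_{w+2}$, and it must find $Z_1$.

Let $\mathcal B$ be the ball of squared radius $2\sigma^2(w+2)$. The decoder lists the points of the coset in $\mathcal B$. It outputs the value of the first coordinate whose points have the largest total Gaussian density. By Theorem~\ref{thm:structure}(b), this costs $e^{O(w)}=n^{O(1)}$ operations. Among all rules, this one maximizes the probability that the decision is correct and $\mathbf Z\in\mathcal B$. We may therefore bound its error through a simpler rule. Let
\[
\mathcal T=\big\{\mathbf z\in\mathcal B:\ (z_i-\beta_iz_{i-1})_{i=3}^{w+2}\in\mathcal A_w\big\},
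\]
and output the first coordinate of any point of the coset in $\mathcal T$. By Lemma~\ref{lem:typical}(b) and the Chernoff bound, $\Pr\{\mathbf Z\notin\mathcal T\}=e^{-\Omega(w)}$.

Suppose that $\mathbf Z\in\mathcal T$ and the simpler rule errs. Then $\mathbf Z+\boldsymbol\delta\in\mathcal T$ for some $\boldsymbol\delta\in\Lambda_{w+2}$ with $\delta_1\ne0$. Let $\mathbf d=\bH^0_{w+2}\boldsymbol\delta\in\Z^{w+2}$, and let $B=O(\sqrt w)$ be the diameter of $\mathcal B$. We have $\|\boldsymbol\delta\|\le B$ and
\begin{equation}\label{eq:cands}
1\le|d_1|\le B,\qquad |d_2|\le(1+\beta)B,\qquad (Z_i-\beta_iZ_{i-1}+d_i)_{i=3}^{w+2}\in\mathcal A_w .
\end{equation}
The conditions \eqref{eq:cands} do not involve $\beta_2$. Condition on $\mathbf Z$ and on $\beta_3,\dots,\beta_{w+2}$. By Lemma~\ref{lem:typical}(a), at most $O(w)(\beta_-e^{-\kappa})^w$ vectors $\mathbf d$ satisfy \eqref{eq:cands}. For each of them, $\delta_{w+2}$ is an affine function of $\beta_2$ with slope $d_1\beta_3\cdots\beta_{w+2}$. Hence, over the choice of $\beta_2$,
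\[
\Pr\{|\delta_{w+2}|\le B\}\le\frac{2B}{(\beta-\beta_-)\,\beta_-^w}.
\]
The error probability of the step, averaged over the coefficients, is thus $e^{-\Omega(w)}+O(w^{3/2})e^{-\kappa w}$.

For large $A$, the average block error probability is consequently at most $n^{-3}$ for all large $n$. By Markov's inequality, the block error probability exceeds $1/n$ with probability at most $n^{-2}$. The Borel--Cantelli lemma completes the proof.
\end{IEEEproof}

\subsection{Converse and the Price of Short Checks}
\begin{theorem}[Converse]\label{thm:converse}
Let $(\bH_n)$ be a normalized sequence of arbitrary degree with check norm at most $\rho$. If some decoders have vanishing SER at noise level $\sigma$, then
\[
G(\sigma)\ \ge\ e^{-4\pi^2\sigma^2\rho^2}\ \ge\ e^{-2\pi\rho^2/e}.
\]
\end{theorem}

\begin{IEEEproof}
Let $\mathbf h_i$ be the $i$-th row of $\bH_n$, and put $\tau_i=\E\cos(2\pi S_i)=e^{-2\pi^2\sigma^2\|\mathbf h_i\|^2}$. The quantity $-h(S_i)$ is the divergence of $S_i$ from the uniform law. The Donsker--Varadhan inequality with the test function $2\tau_i\cos(2\pi s)$ gives
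\[
-h(S_i)\ge2\tau_i^2-\ln\int_0^1e^{2\tau_i\cos2\pi s}ds=2\tau_i^2-\ln\sum_{k\ge0}\frac{\tau_i^{2k}}{k!^2}\ge\tau_i^2 .
\]
Also $h(\mathbf T)=-nG(\sigma)+\ln|\det\bH_n|$. By \eqref{eq:chain}, subadditivity of entropy and Jensen's inequality,
\begin{equation}\label{eq:lower}
\tfrac1n\Ent(\mathbf K|\mathbf S)\ge\tfrac1n\sum_i\tau_i^2-G(\sigma)+o(1)\ge e^{-4\pi^2\sigma^2\rho^2}-G(\sigma)+o(1).
\end{equation}

Now let $p_i=\Pr\{\hat K_i\ne K_i\}$ and $u_i=\E K_i^2\le2\sigma^2\|\mathbf h_i\|^2+2$. Conditioning on whether symbol $i$ is in error and using \eqref{eq:maxent}, we get
\[
\Ent(K_i|\mathbf S)\le\Psi(p_i,u_i),\qquad \Psi(p,u)=h_{\mathrm b}(p)+\tfrac p2\ln\!\big(2\pi e(\tfrac up+\tfrac1{12})\big).
\]
The function $\Psi$ is concave, and it tends to zero when $p\to0$ with $u$ bounded. The average of the $p_i$ vanishes and that of the $u_i$ is bounded, so $\Ent(\mathbf K|\mathbf S)=o(n)$. With \eqref{eq:lower} this proves the first inequality. It also shows $G(\sigma)>0$, that is, $\sigma^2<1/(2\pi e)$, which gives the second.
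\end{IEEEproof}

\begin{remark}[Consequences for standard designs]\label{rem:standard}
Degree $d$ and entries of modulus at most $h_{\max}$ give $\rho^2\le dh_{\max}^2$. A gap $\epsilon$ therefore requires $dh_{\max}^2\ge\frac e{2\pi}\ln\frac1\epsilon$. The common row pattern $(1,d^{-1/2},\dots,d^{-1/2})$ has squared norm below $2$. Whenever such matrices are normalized without rescaling, their gap is at least $e^{-4\pi/e}$ nats, or $0.085$~dB, for every degree and every decoder.
\end{remark}

\section{Capacity Results and the Optimal Gap}\label{sec:capacity}

\subsection{The Syndrome Process Is Nearly Uniform}\label{sec:div}
\begin{lemma}[Syndrome divergence]\label{lem:div}
Let $\beta\ge2$ and $\lambda=2\pi^2\sigma^2\in[1,\pi/e]$. Then $D(\beta,\sigma)\le3e^{-2\lambda(\beta^2-1)}$. Moreover, as $\beta\to\infty$ and uniformly in $\lambda$,
\[
D(\beta,\sigma)\le(1+o(1))\,e^{-2\lambda(1+\beta^2)} .
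\]
\end{lemma}

\begin{IEEEproof}
Let $\varphi$ be the noise density, whose Fourier transform is $e^{-\lambda\xi^2}$. Condition on $S_1^{i-1}$. Let $\psi_i$ be the conditional density of $\beta Z_{i-1}\bmod1$, and let $c_i(k)$ be the modulus of its $k$-th Fourier coefficient. Thus $c_i(0)=1$, $c_i(-k)=c_i(k)$ and $c_1(k)=e^{-\lambda\beta^2k^2}$.

Since $Z_i$ is independent of the past, the conditional density of $(Z_i,S_i)$ is $\varphi(z)\psi_i(z-s)$. The conditional density $f_i$ of $S_i$ therefore has $|\hat f_i(k)|=c_i(k)e^{-\lambda k^2}$. The density of $Z_i$ given $S_1^i$ is $\varphi(z)\psi_i(z-S_i)/f_i(S_i)$. Expanding $\psi_i$ in its Fourier series gives
\begin{equation}\label{eq:rec}
c_{i+1}(k)\le\frac{\sum_{l\in\Z}c_i(l)\,e^{-\lambda(k\beta-l)^2}}{1-\sum_{l\ne0}c_i(l)\,e^{-\lambda l^2}},
\end{equation}
provided that the series converges absolutely and the denominator is positive.

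We show by induction that $c_i(k)\le e^{-\mu k^2}$ with $\mu=\lambda\beta^2/2$, which also ensures both provisos. The case $i=1$ is clear. Since $\mu+\lambda\ge3$, we have $\eta:=\sum_{l\ne0}e^{-(\mu+\lambda)l^2}<0.1$. Completing the square,
\[
\mu l^2+\lambda(k\beta-l)^2=\nu k^2+(\mu+\lambda)(l-x)^2,\qquad \nu=\frac{\lambda\beta^4}{\beta^2+2},\quad x=\frac{\lambda k\beta}{\mu+\lambda}.
\]
By Poisson summation, $\sum_le^{-(\mu+\lambda)(l-x)^2}$ is largest at $x=0$. Hence \eqref{eq:rec} yields
\begin{equation}\label{eq:ck}
c_{i+1}(k)\le\frac{1+\eta}{1-\eta}\,e^{-\nu k^2}\le\frac{11}9e^{-\nu k^2}.
\end{equation}
As $\nu-\mu\ge\frac23$ and $\frac{11}9<e^{2/3}$, the induction is complete.

Since $\nu\ge\lambda(\beta^2-2)$, \eqref{eq:ck} gives $|\hat f_i(k)|\le\frac{11}9e^{-\lambda(\beta^2-1)k^2}$ for $i\ge2$ and every value of the past. By Parseval's identity,
\[
\int f_i\ln f_i\le\int(f_i-1)^2\le\frac{121}{81}\sum_{k\ne0}e^{-2\lambda(\beta^2-1)k^2}\le3e^{-2\lambda(\beta^2-1)}.
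\]
Averaging over the past and using \eqref{eq:D} proves the first claim.

For the second claim, let $\beta\to\infty$, so that $\eta\to0$. For $k=1$, \eqref{eq:rec} gives
\[
c_{i+1}(1)\le\frac{e^{-\lambda\beta^2}}{1-\eta}\Big(1+\sum_{l\ne0}e^{-(\mu+\lambda)l^2+2\lambda\beta l}\Big)=(1+o(1))e^{-\lambda\beta^2}.
\]
With $\tau=e^{-\lambda(1+\beta^2)}$, we obtain $|\hat f_i(\pm1)|\le(1+o(1))\tau$ and $\sum_{|k|\ge2}|\hat f_i(k)|=o(\tau)$. Hence $\|f_i-1\|_\infty=o(1)$ and $\int(f_i-1)^2\le(2+o(1))\tau^2$. The expansion $(1+u)\ln(1+u)=u+\frac12u^2+O(|u|^3)$ now gives $\int f_i\ln f_i\le(1+o(1))\tau^2$.
\end{IEEEproof}

\subsection{Degree Two Is Asymptotically Optimal}
Let $G^\star(\rho)$ be the infimum of $G(\sigma)$ over all $\sigma$ at which some normalized sequence of check norm at most $\rho$ has vanishing SER. No sparsity is required in this definition.

\begin{theorem}[Optimal gap]\label{thm:gap}
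For $\beta\ge2$ and $\rho^2=1+\beta^2$,
\begin{equation}\label{eq:gap}
e^{-2\pi\rho^2/e}\ \le\ G^\star(\rho)\ \le\ g(\beta)\ \le\ 4e^{-2\pi(\beta^2-1)/e}.
\end{equation}
As $\beta\to\infty$, both $G^\star(\rho)$ and $g(\beta)$ equal $(1+o(1))\,e^{-2\pi\rho^2/e}$.
\end{theorem}

\begin{IEEEproof}
The first two inequalities follow from Theorems~\ref{thm:converse} and~\ref{thm:block}.

For the third, note that $\lambda=(\pi/e)e^{-2G(\sigma)}$. Put $x=2\pi(\beta^2-1)/e>6.93$, and choose $\sigma$ with $G=G(\sigma)=4e^{-x}<0.004$. Then $\lambda\in[1,\pi/e]$ and $2\lambda(\beta^2-1)\ge x-2Gx\ge x-0.06$. By Lemma~\ref{lem:div}, $D\le3e^{0.06}e^{-x}<G$, so $\sigma$ is admissible.

Finally, fix $\epsilon>0$ and take $G=(1+\epsilon)e^{-2\pi\rho^2/e}$. Since $G\rho^2\to0$, we have $2\lambda\rho^2=2\pi\rho^2/e-o(1)$. Lemma~\ref{lem:div} gives $D\le(1+o(1))e^{-2\pi\rho^2/e}$, which is below $G$ for large $\beta$.
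\end{IEEEproof}

\begin{corollary}[LDLCs achieve the Poltyrev capacity]\label{cor:cap}
For every $\epsilon\in(0,\frac12)$ there is a normalized sequence of LDLCs of degree two, with entries of modulus $O(\sqrt{\ln(1/\epsilon)})$, whose block error probability vanishes at gap $\epsilon$ under polynomial-time decoding. If the entries may grow with $n$, however slowly, one normalized sequence of degree two has vanishing block error probability at every positive gap.
\end{corollary}

\begin{IEEEproof}
Choose $\beta\ge2$ so that the last term of \eqref{eq:gap} is below $\epsilon$, and apply Theorem~\ref{thm:block}. For the second claim, take such a sequence for each $\epsilon=1/r$, and let $r$ increase slowly enough with $n$. Lowering the noise cannot increase the optimal error probability.
\end{IEEEproof}

\section{A Latin-Square Realization with One Parameter}\label{sec:latin}

The matrices of Theorem~\ref{thm:block} have random coefficients, so their rows differ. We now use one coefficient $\gamma$ throughout. The average over $\beta_2$ in that proof is then unavailable, and a theorem on self-similar measures takes its place.

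\subsection{Construction}
For even $n\ge4$ and $\gamma>1$, let $\bH^\flat_n(\gamma)$ be the matrix of the checks
\[
x_1+\gamma x_2,\qquad x_2-\gamma x_1,\qquad x_i-\gamma x_{i-1}\quad(3\le i\le n).
\]
Pair its columns as $\{i,n+2-i\}$ for $2\le i\le n/2$, together with $\{1,n/2+1\}$. Let $\bH_n^{\mathrm L}(\gamma)$ be obtained by replacing each pair of columns by their sum and their difference, both divided by $\sqrt2$.

\begin{lemma}[Latin property]\label{lem:latin}
In every row and every column of $\bH^{\mathrm L}_n(\gamma)$, the nonzero entries have moduli $(\gamma,\gamma,1,1)/\sqrt2$. Moreover, $|\det\bH_n^{\mathrm L}(\gamma)|=1+\gamma^2$, and the law of $(\mathbf K,\mathbf S)$ is the same for $\bH_n^{\mathrm L}(\gamma)$ and $\bH^\flat_n(\gamma)$.
\end{lemma}

\begin{IEEEproof}
Each row of $\bH^\flat_n$ has moduli $\{1,\gamma\}$ in two consecutive columns. No pair consists of consecutive columns, so paired columns have disjoint supports. Each entry of a row is therefore replaced by two entries, each with $1/\sqrt2$ times its modulus.

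Column $2$ of $\bH_n^\flat$ has moduli $\{1,\gamma,\gamma\}$, column $n$ has $\{1\}$, and all others have $\{1,\gamma\}$. Since columns $2$ and $n$ are paired, every pair has moduli $\{1,1,\gamma,\gamma\}$ in total.

Finally, $\bH_n^\flat$ is block triangular with determinant $1+\gamma^2$, and $\bH_n^{\mathrm L}=\bH_n^\flat\mathbf O$ for an orthogonal matrix $\mathbf O$. The noise $\mathbf{OZ}$ has the same law as $\mathbf Z$.
\end{IEEEproof}

\subsection{Separated Parameters and Self-Similar Measures}
\begin{definition}[Separation]\label{def:sep}
A real number $\gamma$ is \emph{$M$-separated} if there is $R$ such that $|P(\gamma)|\ge e^{-Rj}$ for all $j\ge1$ and all nonzero $P\in\Z[X]$ of degree at most $j$ with coefficients in $[-M,M]$.
\end{definition}

The following facts are standard; see~\cite{Hochman} for statements of this type.

\begin{lemma}\label{lem:sep}
A rational $p/q>1$ in lowest terms is $M$-separated for all $M<p$. All $\gamma\ge2$ outside a set of Hausdorff dimension zero are $M$-separated for every $M$.
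\end{lemma}

\begin{IEEEproof}
If $P(p/q)=0$, then $p$ divides the lowest nonzero coefficient of $P$. For $M<p$ this is impossible, so $|P(p/q)|\ge q^{-j}$.

For the second claim, fix $M$. The reversed polynomial of $P$ has modulus at least $1$ at the origin and at most $4M$ on the disc of radius $\frac34$. By Jensen's formula, $P$ has at most $r=\ln(4M)/\ln\frac98$ roots of modulus at least $\frac32$. For $\gamma\ge2$ it follows that $|P(\gamma)|\ge2^{-j}\min\{1,\varrho\}^r$, where $\varrho$ is the distance from $\gamma$ to the nearest root.

Suppose that $\gamma$ is transcendental and not $M$-separated. Then, for every $R$ and infinitely many $j$, it lies within $e^{-Rj}$ of one of at most $j(2M+1)^{j+1}$ roots. Such $\gamma$ form a set of dimension at most $\ln(2M+1)/R$. Let $R\to\infty$, take the union over $M$, and add the countable set of algebraic numbers.
\end{IEEEproof}

\begin{theorem}[Shmerkin {\cite[Thm.~6.2 and Lemma~1.7]{Shmerkin}}]\label{thm:shmerkin}
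Let $\theta\in(0,1)$, and let $V_0,V_1,\dots$ be i.i.d.\ with a finitely supported law $\Delta$ on $\R$ whose largest atom has mass $\|\Delta\|_\infty$. Suppose that there is $R$ such that, for infinitely many $N$, every nonzero polynomial $Q$ of degree at most $N$ with coefficients in $\operatorname{supp}\Delta-\operatorname{supp}\Delta$ satisfies $|Q(\theta)|\ge\theta^{RN}$. Then for every positive $\alpha<\min\{1,\ln\|\Delta\|_\infty/\ln\theta\}$ there is $C$ such that
\[
\Pr\Big\{\Big|\sum_{j\ge0}\theta^jV_j-x\Big|\le r\Big\}\le Cr^\alpha\qquad\text{for all }x\in\R,\ r\in(0,1].
\]
\end{theorem}

\subsection{Coding Theorem}
We first bound the conditional entropy of the digits. The theorem above is applied to the differences between competing digit strings. Averaged over the noise, these differences are weighted by a product measure.

\begin{lemma}[Few digit strings fit the syndrome]\label{lem:entropy}
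Let $\sigma$ be admissible for $\beta$, with $\beta_-$ and $w_0$ as in Lemma~\ref{lem:typical}. There is $C_1=C_1(\beta,\sigma)$ such that, if $m>w_0$ and $\gamma\in[\beta_-,\beta]$ is $4m$-separated, the matrices $\bH_n^\flat(\gamma)$ satisfy
\[
\limsup_{n\to\infty}\tfrac1n\Ent(\mathbf K|\mathbf S)\le C_1/m .
\]
\end{lemma}

\begin{IEEEproof}
Cut the indices $3,\dots,n$ into $N=\lfloor(n-2)/m\rfloor$ blocks of length $m$ and a remainder. Let $\mathbf T'_j$ consist of the last $m-1$ entries of $\mathbf T$ in block $j$. It depends only on the noise in that block, so the $\mathbf T_j'$ are i.i.d. Call block $j$ \emph{good} if $\mathbf T_j'\in\mathcal A_{m-1}$.

\emph{Side information.} Let $U$ consist of
\begin{itemize}
\item the digits $K_1$ and $K_2$, the digits in the remainder, and $\lfloor Z_{2+Nm}\rfloor$;
\item for each block, its first digit, whether it is good, and all its digits if it is not good.
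\end{itemize}
The digits have uniformly bounded second moments. A block fails to be good with probability $p_0\le e^{-c(m-1)}$. By \eqref{eq:maxent}, the digits revealed in this case contribute at most $\frac12p_0m\ln(C/p_0)$ to the entropy per block, which is bounded uniformly in $m$. Hence $\Ent(U)\le C_1N+O_m(1)$.

\emph{The list.} Let $\mathcal L$ be the set of $\mathbf k\in\Z^n$ such that the noise vector $(\bH_n^\flat)^{-1}(\mathbf S+\mathbf k)$ would produce the same value of $U$. This set is determined by $(\mathbf S,U)$ and contains $\mathbf K$. By Jensen's inequality,
\begin{equation}\label{eq:list}
\Ent(\mathbf K|\mathbf S)\le\Ent(U)+\ln\E|\mathcal L| .
\end{equation}
For $\mathbf k\in\mathcal L$, the difference $\mathbf d=\mathbf k-\mathbf K$ vanishes outside the full blocks. Its $j$-th block $\mathbf d^{(j)}$ lies in the set
\[
\mathcal E_j=\begin{cases}\{(0,\mathbf d'):\ \mathbf d'\in\Z^{m-1},\ \mathbf T_j'+\mathbf d'\in\mathcal A_{m-1}\},&\text{if block $j$ is good},\\ \{\mathbf 0\},&\text{otherwise.}\end{cases}
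\]
The $\mathcal E_j$ are i.i.d.\ random subsets of $\mathcal D=\Z^m\cap[-2m,2m]^m$. Each contains $\mathbf0$ and, by Lemma~\ref{lem:typical}(a), has fewer than $\gamma^m$ elements.

Put $\theta=\gamma^{-m}$, and let $v(\mathbf e)=\sum_{i=1}^m\gamma^{m-i}e_i$ for $\mathbf e\in\Z^m$. Coordinate $2+Nm$ of $(\bH_n^\flat)^{-1}\mathbf d$ equals $\sum_j\gamma^{m(N-j)}v(\mathbf d^{(j)})$. Its modulus is below $1$, because $U$ fixes the integer part of that noise coordinate. Thus
\begin{equation}\label{eq:small}
\Big|\sum_{j=1}^N\theta^{j-1}v(\mathbf d^{(j)})\Big|<\theta^{N-1}.
\end{equation}

\emph{Counting.} Let $\omega(\mathbf e)=\Pr\{\mathbf e\in\mathcal E_1\}$ and $W=\sum_{\mathbf e\in\mathcal D}\omega(\mathbf e)=\E|\mathcal E_1|$, so that $1\le W<1/\theta$. If $W=1$, then $|\mathcal L|=1$ almost surely and we are done. Otherwise, let $\Delta$ be the image of the probability measure $\omega/W$ under $v$. The map $v$ is injective on $\mathcal D$ because $\gamma$ is $4m$-separated. Since $\omega\le1$ and $\omega(\mathbf0)=1$, we get $\|\Delta\|_\infty=1/W$.

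The hypothesis of Theorem~\ref{thm:shmerkin} holds. Indeed, for a polynomial $Q$ of degree at most $N'$ as in that theorem, $\theta^{-N'}Q(\theta)=P(\gamma)$, where $P$ is a nonzero integer polynomial of degree below $m(N'+1)$ with coefficients in $[-4m,4m]$.

By \eqref{eq:small} and the independence of the $\mathcal E_j$,
\[
\E|\mathcal L|\le W^N\Pr\Big\{\Big|\sum_{j=0}^{N-1}\theta^jV_j\Big|<\theta^{N-1}\Big\}\le W^N\Pr\Big\{\Big|\sum_{j\ge0}\theta^jV_j\Big|\le C'\theta^N\Big\},
\]
where $C'$ does not depend on $N$, since the $V_j$ are bounded. Let $\alpha_0=\ln W/\ln(1/\theta)<1$. For every positive $\alpha<\alpha_0$, Theorem~\ref{thm:shmerkin} gives $\E|\mathcal L|=O((W\theta^\alpha)^N)$. As $W\theta^{\alpha_0}=1$, it follows that $\ln\E|\mathcal L|=o(N)$. Now \eqref{eq:list} proves the lemma.
\end{IEEEproof}

The next step is the I-MMSE relation~\cite{GSV}, in its form on the torus $\R^n/\Lambda$.

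\begin{lemma}[From entropy to symbol errors]\label{lem:ser}
Let $\bH$ be nonsingular, and let $F(t)$ denote $\Ent(\mathbf K|\mathbf S)$ at noise variance $t$. For $t<t'$, some decoder at variance $t$ has
\[
\mathrm{SER}\le\frac{8\,t'^2\,\|\bH\|^2}{t'-t}\cdot\frac{F(t')}n .
\]
\end{lemma}

\begin{IEEEproof}
Write $\Lambda=\Lambda(\bH)$, $\hat{\mathbf Z}=\E[\mathbf Z|\mathbf S]$ and $\mathrm{mmse}(t)=\E\|\mathbf Z-\hat{\mathbf Z}\|^2$. By \eqref{eq:chain}, $F(t)=h(\mathbf Z)-h(\mathbf Z\bmod\Lambda)$. The density of $\mathbf Z\bmod\Lambda$ is smooth and positive, solves the heat equation on the torus, and has logarithmic gradient $-\hat{\mathbf Z}/t$. De Bruijn's identity gives
\[
F'(t)=\frac n{2t}-\frac{\E\|\hat{\mathbf Z}\|^2}{2t^2}=\frac{\mathrm{mmse}(t)}{2t^2}.
\]
The function $\mathrm{mmse}$ is nondecreasing, because an estimator can add known noise, estimate the sum and subtract what it added. Since $F\ge0$, we obtain $\mathrm{mmse}(t)\le2t'^2F(t')/(t'-t)$.

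Let $\hat{\mathbf K}$ be $\bH\hat{\mathbf Z}-\mathbf S$ rounded to the nearest integer vector. An error in symbol $i$ requires $|(\bH(\mathbf Z-\hat{\mathbf Z}))_i|\ge\frac12$. Hence $\mathrm{SER}\le4\|\bH\|^2\,\mathrm{mmse}(t)/n$.
\end{IEEEproof}

\begin{theorem}[Latin-square LDLCs achieve the same gap]\label{thm:latin}
Let $\beta\ge2$ and $G(\sigma)>g(\beta)$, and let $n\to\infty$ through even values.
\begin{enumerate}[label=(\alph*)]
\item If $\beta$ lies outside the exceptional set of Lemma~\ref{lem:sep}, the Latin-square LDLCs $\bH_n^{\mathrm L}(\beta)$ have vanishing SER at noise level $\sigma$. They are normalized and have degree four and check norm $\sqrt{1+\beta^2}$.
\item For every $\beta\ge2$ there are $\beta_-<\beta$ and $C$, depending on $(\beta,\sigma)$, such that $\limsup_n\mathrm{SER}\le C/p$ for the codes $\bH_n^{\mathrm L}(p/q)$ whenever $p/q\in[\beta_-,\beta]$ is in lowest terms.
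\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Choose an admissible $\sigma'>\sigma$ and apply Lemma~\ref{lem:entropy} at $\sigma'$. By Lemma~\ref{lem:latin} we may work with $\bH^\flat_n(\gamma)$, whose operator norm is at most $1+2\beta$. Lemma~\ref{lem:ser} then gives $\limsup_n\mathrm{SER}\le C_2/m$ at noise level $\sigma$, whenever $m>w_0$ and $\gamma\in[\beta_-,\beta]$ is $4m$-separated.

For (a), take $\gamma=\beta$ and let $m\to\infty$. For (b), take $m=\lfloor(p-1)/4\rfloor$ and use Lemma~\ref{lem:sep}. The finitely many $p$ with $m\le w_0$ are covered by enlarging $C$.
\end{IEEEproof}

\begin{remark}[Scope of the two constructions]\label{rem:scope}
Theorem~\ref{thm:block} concerns block errors and has a polynomial-time decoder, but the exponent of the polynomial grows as $\sigma$ approaches the threshold. Theorem~\ref{thm:latin} concerns symbol errors only, and it gives no rate of convergence in $n$. Both use structured matrices. Neither is a statement about the random-permutation ensemble of~\cite{SFS} or about its linear-time iterative decoder.
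\end{remark}

\section{Numerical Values of the Bounds}\label{sec:num}
Table~\ref{tab:gap} evaluates the outer terms of \eqref{eq:gap}. The entries are proved bounds on limits as $n\to\infty$, not simulation results. The two columns differ by the fixed factor $4e^{4\pi/e}$, which comes from the explicit estimate in Lemma~\ref{lem:div}. By Theorem~\ref{thm:gap}, the lower bound is the asymptotically correct one.

\begin{table}[!t]
\centering
\caption{Bounds on the gap to the Poltyrev limit, in dB.}
\label{tab:gap}
\begin{tabular}{@{}cccc@{}}
\toprule
$\beta$ & $\rho^2$ & necessary for any lattice & sufficient for degree two\\
\midrule
$2$ & $5$ & $8.3\times10^{-5}$ & $3.4\times10^{-2}$\\
$2.5$ & $7.25$ & $4.5\times10^{-7}$ & $1.9\times10^{-4}$\\
$3$ & $10$ & $7.9\times10^{-10}$ & $3.3\times10^{-7}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Conclusion and Open Problems}\label{sec:concl}
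LDLCs with bounded degree and bounded entries come arbitrarily close to the Poltyrev limit. Degree two suffices for a vanishing block error probability, and degree four suffices for a vanishing symbol error rate within the Latin-square class. The gap is governed by the norm of the checks: its optimal value is $(1+o(1))e^{-2\pi\rho^2/e}$, and allowing denser matrices does not improve this asymptotically.

We leave four questions open: (i) a vanishing block error probability for Latin-square LDLCs with bounded entries; (ii) an explicit irrational parameter for Theorem~\ref{thm:latin}(a); (iii) linear-time decoding at the optimal gap; and (iv) the exact threshold of the random-permutation ensemble of~\cite{SFS}.

\end{document}
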